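\documentclass[a4paper,oneside,fleqn,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\field{\Bbbk}
\newcommand\ox{\otimes}
\newcommand\bq{\mathfrak{q}}
\newcommand\bn{\mathbf{n}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\ext{ext}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Hy{H}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\Rad{Rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}

\title{Finite generation of cohomology for Nichols algebras\\ of classical super type in positive characteristic}
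\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Etingof and Ostrik conjectured that finite tensor categories have finitely generated cohomology. We prove this conjecture in characteristic $p>0$ for the Drinfeld doubles of the Nichols algebras of super types $A$, $B$ and $D$, with $p\neq2$ in type $B$. These doubles include the small quantum supergroups of $\mathfrak{sl}(m|n)$ and $\mathfrak{osp}(m|2n)$. We also treat all the Nichols algebras of Cartan type, with no condition on $p$ or on the root of unity. Finite generation follows for the Nichols algebras themselves, for their bosonizations, and for the duals and cocycle deformations of the bosonizations by abelian groups of order prime to $p$.
\end{abstract}

\section{Introduction}

Finite generation of cohomology is what allows the representations of a finite dimensional Hopf algebra to be studied geometrically. We say that an augmented algebra $A$ has \emph{finitely generated cohomology} if its Yoneda algebra $\Hy^\bullet(A,\field)=\Ext^\bullet_A(\field,\field)$ is finitely generated and $\Hy^\bullet(A,M)$ is a finitely generated module over it for each finite dimensional module $M$. Friedlander and Suslin \cite{FS} proved that finite dimensional cocommutative Hopf algebras have this property, and Etingof and Ostrik \cite{EO} conjectured the analogous statement for all finite tensor categories. Here we consider the conjecture in characteristic $p>0$ for a finite dimensional Nichols algebra of diagonal type $B$ and for its quantum double $D$, which is formed with a finite abelian group of order prime to $p$. We prove the following.

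\begin{thmx}\label{thm_super}
Let $B$ be of super type $A$, $B$ or $D$, and suppose that $p\neq2$ in type $B$. Then the double $D$ has finitely generated cohomology.
\end{thmx}

\begin{thmx}\label{thm_cartan}
Let $B$ be of Cartan type. Then the double $D$ has finitely generated cohomology, for every $p$ and all orders of the parameters.
\end{thmx}

\begin{thmx}\label{thm_boson}
In both cases, $B$ and its bosonizations $B\#\field\Gamma$ by finite abelian groups have finitely generated cohomology. If $p$ does not divide $|\Gamma|$, then the conjecture holds for the dual of $B\#\field\Gamma$, for its cocycle deformations, and for every finite tensor category with the same Drinfeld center.
\end{thmx}

Let us say which algebras are involved. The algebra $B$ is determined by a matrix of roots of unity, and it has a finite root system \cite{H1}. The possible matrices were classified in characteristic zero in \cite{H2}; see \cite{AA} for a description, and \cite{LYQW} and its references for positive characteristic. With the exception of standard type $B$, the families of \cite{H2} that exist in arbitrarily large rank are of Cartan type or of super type $A$, $B$ or $D$. We call these three the \emph{classical} super types. For $p\neq2$ and a suitable group, their doubles are the bosonized small quantum supergroups of $\mathfrak{sl}(m|n)$ and $\mathfrak{osp}(m|2n)$.

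In characteristic zero, finite generation was obtained for small quantum groups in \cite{GK} and for most pointed Hopf algebras of Cartan type in \cite{MPSW}. The work closest to ours is that of Andruskiewitsch, Angiono, Pevtsova and Witherspoon \cite{AAPW}, which contains the characteristic zero versions of our theorems. These authors reduce the problem to finding one cocycle for each root, and they find the cocycles through a case by case computation with the Anick resolution. They work in characteristic zero and mention positive characteristic among the future directions. In characteristic $p$, Drupieski treated Lusztig's small quantum groups \cite{D1}, which are instances of Theorem \ref{thm_cartan}, and finite supergroup schemes \cite{D2}. Further examples, such as the restricted Jordan plane, appear in \cite{NWW,AN,AJ+}. The central deformations used in \cite{AJ+} produce classes of degree two, and such classes do not suffice for the super types, see Remark \ref{rem_sharp}.

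We take from \cite{GK,MPSW} the spectral sequence of a PBW filtration, and from \cite{AAPW} the ideas of working one root at a time and of changing the set of simple roots. The new ingredient is the construction of the class of an isotropic root $\delta$. We choose simple roots in such a way that $\delta$ is one of them and has coefficient $0$ or $\pm1$ in every root. The nilradical of the corresponding parabolic subalgebra has a cohomology class which is invariant under the Levi subalgebra, and whose degree is the order of the parameter. A parity argument shows that all the obstructions to extending this class to $D$ lie in weight spaces which are zero. No structure constant has to be computed, and for this reason the proof works for each prime.

The article is organized in five further sections. In Section \ref{sec_filtration} we filter $D$ and give a criterion for finite generation. Section \ref{sec_cartan} deals with Cartan roots and ends with Theorem \ref{thm_cartan}. The central argument is in Section \ref{sec_isotropic}, where the class of an isotropic root is constructed under three combinatorial hypotheses. We verify them for the classical super types in Section \ref{sec_classical}, obtaining Theorem \ref{thm_super}. In Section \ref{sec_boson} we deduce Theorem \ref{thm_boson}. We do not settle the conjecture for all Nichols algebras of diagonal type: the types other than those above, and super type $B$ in characteristic two, are not covered.

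Throughout, $\field$ is an algebraically closed field of characteristic $p$. The proofs are also valid for $p=0$. We write $(n)_q=1+q+\dots+q^{n-1}$.

\section{Filtration by root vectors}\label{sec_filtration}

Let $\Lambda$ be a free abelian group with basis $\Pi=\{\alpha_1,\dots,\alpha_\theta\}$ and let $\chi:\Lambda\times\Lambda\to\field^\times$ be a bicharacter whose values are roots of unity. We set
\[
q_{ij}=\chi(\alpha_i,\alpha_j),\qquad Q(\beta)=\chi(\beta,\beta),\qquad \langle\beta,\gamma\rangle=\chi(\beta,\gamma)\chi(\gamma,\beta),
\]
and $\Rad=\{\mu\in\Lambda:\langle\mu,\Lambda\rangle=1\}$. We assume that the Nichols algebra $B$ of the matrix $\bq=(q_{ij})$ is finite dimensional. We also fix a finite abelian group $G$ of order prime to $p$, homomorphisms $\beta\mapsto K_\beta$ and $\beta\mapsto L_\beta$ from $\Lambda$ to $G$, and a homomorphism $\beta\mapsto\hat\beta$ from $\Lambda$ to the character group of $G$, such that
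\[
\hat\beta(K_\alpha)=\chi(\alpha,\beta),\qquad \hat\beta(L_\alpha)=\chi(\beta,\alpha)^{-1}.
\]
Write $K_i=K_{\alpha_i}$ and $L_i=L_{\alpha_i}$. Let $U$ be the algebra generated by $\field G$ and elements $E_i$, $F_i$ with relations
\[
gE_ig^{-1}=\hat\alpha_i(g)E_i,\qquad gF_ig^{-1}=\hat\alpha_i(g)^{-1}F_i,\qquad [E_i,F_j]=\delta_{ij}(K_i-L_i).
\]
It is graded by $\Lambda$, with $E_i$ of weight $\alpha_i$, $F_i$ of weight $-\alpha_i$ and $G$ of weight zero. We will use the following facts, valid in any characteristic; see \cite{H3}, \cite[Sections 2--4]{HY} and \cite{HS}.

\begin{enumerate}[(F1)]
\item We have $U=T^-\ox\field G\ox T^+$, where $T^-$ and $T^+$ are the free algebras on the $F_i$ and on the $E_i$. Let $J^+\subseteq T^+$ and $J^-\subseteq T^-$ be the defining ideals of the Nichols algebras $B^+=B$ of $\bq$ and $B^-$ of its transpose. Then $[E_j,J^-]\subseteq J^-\field G$, the subspace $J=J^-\field G\,T^++T^-\field G\,J^+$ is an ideal, and
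\[
D=U/J=B^-\ox\field G\ox B^+
\]
is a Hopf algebra, which we call the \emph{double}. Its counit $\varepsilon$ sends $G$ to $1$ and all the $E_i$, $F_i$ to $0$.

\item For $j\neq i$, let $m_{ij}$ be the least $m\geq0$ such that $(m+1)_{q_{ii}}(1-q_{ii}^m\langle\alpha_i,\alpha_j\rangle)=0$. Then $(\ad E_i)^k(E_j)\in J^+$ for $k>m_{ij}$, where $(\ad E_i)(y)=E_iy-K_iyK_i^{-1}E_i$. The \emph{reflection} of $\Pi$ at $\alpha_i$ is the basis $\{-\alpha_i\}\cup\{\alpha_j+m_{ij}\alpha_i:j\neq i\}$. Iterated reflections produce finitely many bases of $\Lambda$, the \emph{simple systems}, whose union is the set $\Delta$ of roots. Each root is positive or negative with respect to each simple system, the only roots proportional to $\beta$ are $\pm\beta$, and $\alpha_j+k\alpha_i\in\Delta$ if and only if $0\leq k\leq m_{ij}$. Replacing $\Pi$ by a simple system $\Pi'$ and keeping the other data gives an algebra $D_{\Pi'}$. A sequence of reflections from $\Pi$ to $\Pi'$ determines a \emph{Lusztig isomorphism} of graded algebras $D_{\Pi'}\to D$, which is the identity on $G$.

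\item Let $\Pi=\Pi_1,\dots,\Pi_{u+1}=-\Pi$ be a shortest sequence in which $\Pi_{s+1}$ is the reflection of $\Pi_s$ at some $\beta_s\in\Pi_s$. Then $\beta_1,\dots,\beta_u$ is the list of positive roots, and $\beta_t$ is positive with respect to $\Pi_s$ for $t\geq s$. The sequence may be chosen so that the roots in the span of a given subset of $\Pi$ come first. Let $E_{\beta_s}\in B^+$ and $F_{\beta_s}\in B^-$ be the images of the generators of $D_{\Pi_s}$ corresponding to $\beta_s$, and let $N_\beta$ be the least $N\geq1$ with $(N)_{Q(\beta)}=0$. Then $E_\beta^{N_\beta}=0$, and the ordered monomials in the $E_\beta$ with exponents smaller than $N_\beta$ form a basis of $B^+$. For $s<t$, the element $E_{\beta_s}E_{\beta_t}-\chi(\beta_s,\beta_t)E_{\beta_t}E_{\beta_s}$ lies in the subalgebra generated by the $E_{\beta_k}$ with $s<k<t$. The analogous statements hold for the $F_\beta$.
\end{enumerate}

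Conversely, if a matrix gives rise to finitely many simple systems and all the $N_\beta$ are finite, then its Nichols algebra is finite dimensional \cite{H1,HS}.

We use a filtration of the kind introduced in \cite{DK}. For a positive root $\beta$ write $x_\beta=E_\beta$ and $x_{-\beta}=F_\beta$. Let $h$ be the largest height of a root, $c=2h+1$ and $C=2hc^u$, and put
\[
d(\pm\beta_s)=C\hgt(\beta_s)+c^{u-s}.
\]
We filter $D$ by giving degree $d(\beta)$ to $x_\beta$ and degree zero to $G$.

\begin{lemma}\label{lem_gr}
We have $\gr D=S\rtimes G$, where $S$ is generated by elements $x_\beta$, $\beta\in\Delta$, subject only to $x_\beta^{N_\beta}=0$ and to commutation up to nonzero scalars. Moreover, if $\gamma\neq\gamma'$ and $\beta$ are roots with $\gamma+\gamma'=N_\beta\beta$, then $d(\gamma)+d(\gamma')>N_\beta d(\beta)$.
\end{lemma}

\begin{proof}
A word of weight $\beta_s+\beta_t$ in the $E_{\beta_k}$ with $s<k<t$ has at most $2h$ letters. Since $2hc^{u-s-1}<c^{u-s}$, its degree is smaller than $d(\beta_s)+d(\beta_t)$. The same applies to $B^-$. The commutator $[E_\beta,F_\gamma]$ is a combination of products of elements of $G$ and at most $\hgt\beta+\hgt\gamma-2$ generators $E_i$, $F_i$, so it has degree smaller than $d(\beta)+d(\gamma)$. Thus $\gr D$ is a quotient of $S\rtimes G$, and the two have the same dimension.

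For the last assertion we may suppose that $\beta=\beta_s$ is positive. Note that $N_\beta\leq2h$. There are two cases.
\begin{itemize}
\item If $\gamma$ or $\gamma'$ is negative, then $|\hgt\gamma|+|\hgt\gamma'|\geq N_\beta\hgt\beta+2$, and the choice of $C$ gives the inequality.
\item If both are positive, then one of them precedes $\beta_s$. Otherwise both would be positive for $\Pi_s$, where $\beta_s$ is simple, and so both would equal $\beta_s$. The inequality now follows from $c>N_\beta$.\qedhere
\end{itemize}
\end{proof}

The space $\Hy^n(\field[x_\beta]/(x_\beta^{N_\beta}),\field)$ is spanned by one class $\zeta_\beta^{(n)}$, supported on tensors of weight $f_\beta(n)\beta$, where
\[
f_\beta(2k)=kN_\beta,\qquad f_\beta(2k+1)=kN_\beta+1.
\]
We have $f_\beta(n)\geq n$, with strict inequality exactly when $N_\beta\geq3$ and $n\geq2$. If $n$ is even or $N_\beta=2$, the $m$-th power of $\zeta_\beta^{(n)}$ is a nonzero multiple of $\zeta_\beta^{(mn)}$. By \cite{BO}, the algebra $\Hy^\bullet(S,\field)$ is the tensor product of these Yoneda algebras, with the product twisted by nonzero scalars. Hence it has a basis of \emph{monomials} $\prod_\beta\zeta_\beta^{(n_\beta)}$, indexed by $\bn=(n_\beta)\in\NN_0^\Delta$. Such a monomial has \emph{length} $\sum n_\beta$ and \emph{weight} $\sum f_\beta(n_\beta)\beta$.

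Let $A$ be a subalgebra of $D$ spanned by the PBW monomials in $G$ and the $x_\beta$ with $\beta$ in some subset $\Sigma\subseteq\Delta$. Given finite dimensional $A$-modules $M$ and $M'$, we filter the bar complex $\Hom(A^{\ox\bullet}\ox M,M')$ by the subcomplexes $\mathcal F^s$ of cochains which vanish on tensors of degree smaller than $s$. The filtration is finite in each cohomological degree and is compatible with Yoneda products. We get a spectral sequence
\begin{equation}\label{eq_ss}
\Ext^\bullet_{\gr A}(M,M')\Longrightarrow\Ext^\bullet_A(M,M'),
\end{equation}
where the $x_\beta$ act on $M$ and $M'$ by zero on the left hand side. Since $\field G$ is semisimple, the first page consists of the $G$-invariants in the tensor product of $\Hom(M,M')$ and the span of the monomials supported on $\Sigma$. A cocycle in $\mathcal F^s$ defines an element of the first page, its \emph{leading term}. A nonzero class has a representative with nonzero leading term, namely one for which $s$ is maximal.

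For $\mu\in\Rad$ we have $\hat\mu(K_i)=\hat\mu(L_i)$. So there is a one dimensional graded $D$-module $\field_\mu$, concentrated in weight $\mu$, on which $G$ acts by $\hat\mu$. We write $\ext$ for extensions in the category of graded modules, which are computed by the cochains that preserve weights. From (\ref{eq_ss}) we obtain the following.

\begin{lemma}\label{lem_bound}
Let $M$ be a finite dimensional graded $A$-module. If $\ext^n_A(M,\field_\mu)\neq0$, then there is a monomial supported on $\Sigma$, of length $n$ and weight $\mu-\nu$, for some weight $\nu$ of $M$. The first page of the spectral sequence for $\ext^\bullet_A(\field,\field_\mu)$ has as a basis the monomials of weight $\mu$ supported on $\Sigma$.\qed
\end{lemma}

We say that a root $\beta$ is \emph{detected} if there is $n\geq1$, with $n$ even or $N_\beta=2$, such that $\mu=f_\beta(n)\beta$ belongs to $\Rad$ and $\zeta_\beta^{(n)}$ is the leading term of a cocycle for $\ext^n_D(\field,\field_\mu)$. The next proposition is a variant of the criteria in \cite{MPSW,AAPW}.

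\begin{proposition}\label{prop_criterion}
If every root is detected, then $D$ has finitely generated cohomology.
\end{proposition}

\begin{proof}
Let $z$ be a cocycle which detects $\beta$, with $n$ and $\mu$ as above. The formulas
\[
g\mapsto\hat\mu(g)g,\qquad E_i\mapsto\hat\mu(K_i)E_i,\qquad F_i\mapsto F_i
\]
define an automorphism of $D$ which rescales each $x_\gamma$. Pulling $z$ back along its $k$-th power gives a cocycle for $\Ext^n_D(\field_{k\mu},\field_{(k+1)\mu})$ with the same leading term, up to a nonzero scalar. Let $m=2|G|$. The Yoneda product of these cocycles for $0\leq k<m$ is a cocycle $z_\beta$ for $\Hy^\bullet(D,\field)$, since $\hat\mu^m=1$. Its leading term $y_\beta$ is a nonzero multiple of a positive power of $\zeta_\beta^{(2)}$.

The $y_\beta$ are $G$-invariant and commute up to nonzero scalars, so they generate a noetherian algebra $Z$. The algebra $\Hy^\bullet(S,\field)$ is a finitely generated $Z$-module. Given a finite dimensional $D$-module $M$, the first page $(\Hy^\bullet(S,\field)\ox M)^G$ of the spectral sequence for $\Hy^\bullet(D,M)$ is therefore a noetherian $Z$-module. As $Z$ consists of permanent cycles, the last page is a subquotient of this module, so it is finitely generated. The filtration being finite in each degree, $\Hy^\bullet(D,M)$ is finitely generated over the subalgebra generated by the classes of the $z_\beta$. The case $M=\field$ shows that $\Hy^\bullet(D,\field)$ is a finitely generated algebra.
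\end{proof}

\section{The classes of the Cartan roots}\label{sec_cartan}

We call $\beta\in\Delta$ a \emph{Cartan root} if $\langle\beta,\gamma\rangle$ is a power of $Q(\beta)$ for all $\gamma\in\Lambda$. In this case $N_\beta\beta\in\Rad$. We will detect these roots in degree two. As in \cite{MPSW}, the cocycle records the coefficient of a power of a root vector. We construct it on $D$ for a simple root, which requires no presentation of $B$, and then transport it.

Suppose that $\alpha_i$ is a Cartan root, and write $N=N_{\alpha_i}$ and $\mu=N\alpha_i$. Let $\varepsilon_\mu:U\to\field$ be the character of $\field_\mu$. For $e\in T^+$, let $\kappa(e)$ be the coefficient of the word $E_i^N$ in $e$. We define a linear map $\varphi:U\to\field$ by
\[
\varphi(fge)=\varepsilon(f)\,\hat\mu(g)\,\kappa(e),\qquad f\in T^-,\ g\in G,\ e\in T^+.
\]
It satisfies $\varphi(gv)=\hat\mu(g)\varphi(v)$ and $\varphi(vg)=\varphi(v)$ for all $g\in G$ and $v\in U$.

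\begin{lemma}\label{lem_commutator}
For all $e\in J^+$ and all $j$, we have $\varphi([e,F_j])=0$.
\end{lemma}

\begin{proof}
We may suppose that $e$ has weight $\mu+\alpha_j$.
\begin{itemize}
\item Let $j=i$. Then $e$ is a multiple of $E_i^{N+1}$, and $[E_i^{N+1},F_i]=\sum_{b=0}^NE_i^{N-b}(K_i-L_i)E_i^b$. The value of $\varphi$ on this element is $\sum_{b=0}^N(q_{ii}^b-q_{ii}^{-b})$, which is zero because $q_{ii}^N=1$.

\item Let $j\neq i$. Write $e=\sum_bc_bE_i^{N-b}E_jE_i^b$ and $P_e(X)=\sum_bc_bX^b$. The same computation gives
\[
\varphi([e,F_j])=P_e(q_{ji})-P_e(q_{ij}^{-1}).
\]
For $0\leq k\leq N$, let $v_k=(\ad E_i)^k(E_j)E_i^{N-k}$. Then
\[
P_{v_k}(X)=X^{N-k}\prod_{s=0}^{k-1}(1-q_{ii}^sq_{ij}X),
\]
so the $v_k$ form a basis of $T^+_{\mu+\alpha_j}$. Put $m=m_{ij}$. Since $\alpha_i$ is a Cartan root, $m\leq N-1$ and $q_{ii}^mq_{ij}q_{ji}=1$. The PBW basis shows that $\dim B^+_{\mu+\alpha_j}=m$. Hence $J^+_{\mu+\alpha_j}$, which contains $v_0$ and the $v_k$ with $k>m$, is spanned by them. For $k>m$, the polynomial $P_{v_k}$ vanishes at $q_{ij}^{-1}$ and at $q_{ji}$. For $k=0$, its two values agree because $(q_{ij}q_{ji})^N=1$.\qedhere
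\end{itemize}
\end{proof}

\begin{lemma}\label{lem_bimodule}
For all $a,b\in U$ and $v\in J$, we have $\varphi(avb)=\varepsilon_\mu(a)\varphi(v)\varepsilon(b)$.
\end{lemma}

\begin{proof}
We already know the effect of multiplying by $G$. It remains to see that $\varphi$ vanishes on $F_jv$, $E_jv$, $vE_j$ and $vF_j$, where $v=fge$ with $f\in J^-$ or $e\in J^+$. If $f\in J^-$, then the four elements lie in $J^-\field G\,T^+$ by (F1), and $\varphi$ is zero there.

Let $e\in J^+$ and let $f$ be a word. Clearly $\varphi(F_jv)=0$. Since $J^+$ is zero in weight $(N-1)\alpha_i$, we have $\kappa(eE_j)=\kappa(E_je)=0$. Thus $\varphi(vE_j)=0$ and $\varphi(E_jv)=\varphi([E_j,f]ge)$. The latter can only be nonzero if $f=F_j$, and then it is a multiple of $\hat\mu(K_j)-\hat\mu(L_j)=0$. Finally, $vF_j=fgF_je+fg[e,F_j]$, and $\varphi$ vanishes on the first term by definition and on the second by Lemma \ref{lem_commutator}.
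\end{proof}

\begin{proposition}\label{prop_cartan}
Every Cartan root is detected.
\end{proposition}

\begin{proof}
In the above situation, choose a graded linear section $\sigma:D\to U$ such that $\sigma(E_i^k)=E_i^k$ for $k<N$. By Lemma \ref{lem_bimodule},
\[
\omega(a,b)=\varphi\big(\sigma(a)\sigma(b)-\sigma(ab)\big)
\]
is a cocycle for $\ext^2_D(\field,\field_\mu)$, and $\omega(E_i^{N-1},E_i)=1$. The definition of $D$ is symmetric under exchanging $E$ with $F$, $K$ with $L$, $\hat\beta$ with $\hat\beta^{-1}$ and $\chi$ with its transpose. So there is a similar cocycle for $F_i$.

Now let $\beta=\pm\beta_s$ be a Cartan root and $N=N_\beta$. We apply the construction to $D_{\Pi_s}$ and use the Lusztig isomorphism. This gives a cocycle $\omega$ for $\ext^2_D(\field,\field_{N\beta})$ with $\omega(x_\beta^{N-1},x_\beta)=1$. Coboundaries vanish on this pair, since $x_\beta^N=0$. Hence the class of $\omega$ is nonzero and has no representative in $\mathcal F^{Nd(\beta)+1}$. It therefore has a representative whose leading term is nonzero and of filtration degree at most $Nd(\beta)$. The monomials of length two and weight $N\beta$ are $\zeta_\beta^{(2)}$ and the products $\zeta_\gamma^{(1)}\zeta_{\gamma'}^{(1)}$ with $\gamma\neq\gamma'$ and $\gamma+\gamma'=N\beta$. By Lemma \ref{lem_gr} the latter have larger degree, so the leading term is a nonzero multiple of $\zeta_\beta^{(2)}$.
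\end{proof}

The algebra $B$ is of Cartan type when all the $\alpha_i$ are Cartan roots. In that case the linear map $\alpha_i\mapsto-\alpha_i$, $\alpha_j\mapsto\alpha_j+m_{ij}\alpha_i$ preserves $Q$ and $\langle-,-\rangle$, so by induction all the roots are Cartan. Propositions \ref{prop_criterion} and \ref{prop_cartan} now give Theorem \ref{thm_cartan}.

\begin{theorem}\label{theorem_cartan}
If $B$ is of Cartan type, then $D$ has finitely generated cohomology.\qed
\end{theorem}

\section{The classes of the isotropic roots}\label{sec_isotropic}

In this section $\delta$ is a root with $Q(\delta)=-1$. Note that $N_\delta=2$, also in characteristic two. We suppose that there is an integer $\ell\geq1$ such that the following conditions hold.
\begin{enumerate}[(H1)]
\item There is a simple system containing $\delta$ such that the linear form $\lambda:\Lambda\to\ZZ$ which gives the coefficient of $\delta$ takes only the values $0$, $1$ and $-1$ on $\Delta$.
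\item The element $\mu=\ell\delta$ belongs to $\Rad$.
\item Every monomial of weight $\mu$ and length at most $\ell+1$ satisfies $f_\beta(n_\beta)=n_\beta$ for all $\beta\in\Delta$.
\end{enumerate}
These conditions do not depend on $\Pi$. Our aim is to prove that $\delta$ is detected.

\begin{lemma}\label{lem_monomials}
A monomial of weight $\mu$ and length at most $\ell+1$ involves no root with $\lambda=-1$. The only monomial of weight $\mu$ and length $\ell$ is $\zeta_\delta^{(\ell)}$.
\end{lemma}

\begin{proof}
By (H3) we have $\sum n_\beta\beta=\ell\delta$, so $\sum n_\beta\lambda(\beta)=\ell$. If a root with $\lambda=-1$ occurs, then (H1) forces the length to be at least $\ell+2$. If the length is $\ell$, then all the roots that occur have $\lambda=1$. For such a root, $\beta-\delta$ is a nonnegative combination of the simple roots in (H1). These differences add up to zero, so all of them are zero.
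\end{proof}

Until the proof of Proposition \ref{prop_isotropic}, we take $\Pi$ to be the simple system in (H1), with $\delta=\alpha_1$, and we list first the positive roots with $\lambda=0$. We need three subalgebras of $D$.
\begin{itemize}
\item The Levi subalgebra $D_0$, generated by $G$ and the $E_j$, $F_j$ with $j\neq1$. It is spanned by the PBW monomials in $G$ and the $x_\beta$ with $\lambda(\beta)=0$.
\item The parabolic subalgebra $P$, generated by $D_0$ and $E_1$. It is spanned by the PBW monomials in $G$ and the $x_\beta$ with $\lambda(\beta)\geq0$. We have $P=D_0\oplus P_+$, where $P_+$ is the ideal spanned by the weight spaces with $\lambda>0$.
\item The span $R$ of the PBW monomials in the $E_\beta$ with $\lambda(\beta)=1$. It is a subalgebra by (F3), because these roots form a final segment of the list. We write $R_+$ for its augmentation ideal.
\end{itemize}
By Lemma \ref{lem_gr}, multiplication gives bijections $R\ox D_0\to P$ and $R_+\ox D_0\to P_+$.

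\begin{lemma}\label{lem_parabolic}
Restriction is an isomorphism $\ext^\ell_D(\field,\field_\mu)\cong\ext^\ell_P(\field,\field_\mu)$.
\end{lemma}

\begin{proof}
Restriction of cochains is surjective on each step of the filtration. On first pages, it sends to zero the monomials that involve a root with $\lambda=-1$ and fixes the others. So the first page of the kernel is spanned by the monomials of weight $\mu$ that involve such a root. By Lemma \ref{lem_monomials}, the kernel has no cohomology in degrees $\ell$ and $\ell+1$.
\end{proof}

We now pass from $P$ to $D_0$. Consider the graded left $D_0$-modules
\[
Y_n=\underbrace{P_+\ox_{D_0}\dots\ox_{D_0}P_+}_{n}\ox_{D_0}\field .
\]
The normalized bar resolution of $\field$ relative to $D_0$ has terms $P\ox_{D_0}Y_n$. These are acyclic for the functor $D_0\ox_P-$, because $P$ is free as a right $D_0$-module. Thus $D_0\ox^{\mathbf L}_P\field$ is represented by $Y_\bullet$, whose differential is the alternating sum of the products of adjacent factors. The natural maps $R_+^{\ox n}\to Y_n$ are bijective, so as a complex of vector spaces $Y_\bullet$ is the bar complex of $R$.

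Let $Y$ be the direct summand of $Y_\bullet$ formed by the weights with $\lambda=\ell$. It is a complex of finite dimensional graded $D_0$-modules, zero in homological degrees greater than $\ell$. By adjunction,
\begin{equation}\label{eq_adjunction}
\ext^\ell_P(\field,\field_\mu)\cong\Hom(Y,\field_\mu[\ell]),
\end{equation}
where morphisms are taken in the derived category of graded $D_0$-modules. Let $W_n=\Hy_n(Y)$, which is the part of $\Tor_n^R(\field,\field)$ with $\lambda=\ell$. The filtration of $R$ gives the bound
\begin{equation}\label{eq_tor}
\dim(W_n)_\nu\leq\#\{\text{monomials of length $n$ and weight $\nu$ supported on roots with $\lambda=1$}\}.
\end{equation}
Since $E_1^2=0$, the tensor $w=E_1^{\ox\ell}$ is a nonzero element of $W_\ell$, the module of cycles of top degree. It spans $(W_\ell)_\mu$, and every other weight of $W_\ell$ is obtained by adding simple roots $\alpha_j$, $j\neq1$, to $\mu$.

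\begin{lemma}\label{lem_invariant}
The projection $\pi:W_\ell\to\field w\cong\field_\mu$ is a morphism of $D_0$-modules.
\end{lemma}

\begin{proof}
The map $\pi$ commutes with $G$. Fix $j\neq1$. Since $\mu-\alpha_j$ is not a weight of $W_\ell$, we have $\pi(E_jW_\ell)=0$ and $F_jw=0$. It remains to prove that $F_j$ annihilates $(W_\ell)_{\mu+\alpha_j}$.

A monomial counted in (\ref{eq_tor}) for $n=\ell$ and $\nu=\mu+\alpha_j$ has $f_\beta(n_\beta)=n_\beta$ for all $\beta$, because $\lambda(\nu)=\ell$. So it can only be $\zeta_\delta^{(\ell-1)}\zeta_{\delta+\alpha_j}^{(1)}$. There are two cases.
\begin{itemize}
\item If $\delta+\alpha_j$ is not a root, then $(W_\ell)_{\mu+\alpha_j}=0$.
\item If $\delta+\alpha_j$ is a root, then this space has dimension at most one. The space $B^+_{\delta+\alpha_j}$ has basis $\{E_{\delta+\alpha_j},E_1E_j\}$ and is spanned by $E_jE_1$ and $E_1E_j$. Hence $E_jE_1=aE_{\delta+\alpha_j}+bE_1E_j$ with $a\neq0$, and
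\[
E_jw\in a\,E_{\delta+\alpha_j}\ox E_1^{\ox(\ell-1)}+E_1\ox R_+^{\ox(\ell-1)}.
\]
So $E_jw$ is nonzero and spans $(W_\ell)_{\mu+\alpha_j}$. Finally, $F_jE_jw=E_jF_jw-(K_j-L_j)w=0$ by (H2).\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem_nonzero}
The space $\ext^\ell_D(\field,\field_\mu)$ is not zero.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_parabolic} and (\ref{eq_adjunction}), it suffices to extend the nonzero morphism $\pi[\ell]$ along $W_\ell[\ell]\to Y$. The cone of this map has homology $W_n$ in degrees $n<\ell$ and no other homology. So the extension exists if
\[
\ext_{D_0}^{\ell+1-n}(W_n,\field_\mu)=0\qquad\text{for all }n<\ell .
\]
Suppose that one of these spaces is nonzero. By Lemma \ref{lem_bound}, there are a weight $\nu$ of $W_n$ and a monomial of length $\ell+1-n$ and weight $\mu-\nu$ supported on roots with $\lambda=0$. By (\ref{eq_tor}), there is a monomial of length $n$ and weight $\nu$ supported on roots with $\lambda=1$. As $\lambda(\nu)=\ell>n$, the second monomial has $f_\beta(n_\beta)>n_\beta$ for some $\beta$. The product of the two has length $\ell+1$ and weight $\mu$, which contradicts (H3).
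\end{proof}

\begin{proposition}\label{prop_isotropic}
If (H1), (H2) and (H3) hold, then $\delta$ is detected, for any choice of $\Pi$ and of the root vectors.
\end{proposition}

\begin{proof}
The Lusztig isomorphisms are graded and fix $G$, so they preserve the modules $\field$ and $\field_\mu$. Hence Lemma \ref{lem_nonzero} holds for every simple system. A nonzero class in $\ext^\ell_D(\field,\field_\mu)$ has a representative with nonzero leading term. By Lemmas \ref{lem_bound} and \ref{lem_monomials}, this term is a multiple of $\zeta_\delta^{(\ell)}$.
\end{proof}

\section{The doubles of classical super type}\label{sec_classical}

We describe the classical super types in coordinates; their Dynkin diagrams can be found in \cite{AA}. Let $r\geq2$, let $e_1,\dots,e_r$ be the standard basis of $\ZZ^r$, and fix a partition $\{1,\dots,r\}=I_0\sqcup I_1$. Let $q\in\field$ be a root of unity of order $\ell\geq3$ and choose $t$ with $t^2=q$. Put $t_i=t$ for $i\in I_0$ and $t_i=-t^{-1}$ for $i\in I_1$. We consider the sets
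\begin{align*}
\Phi_A&=\{e_i-e_j:i\neq j\},\\
\Phi_B&=\{\pm e_i\pm e_j:i\neq j\}\cup\{\pm e_i:1\leq i\leq r\},\\
\Phi_D&=\{\pm e_i\pm e_j:i\neq j\}\cup\{\pm2e_i:i\in I_1\}.
\end{align*}
Let $\Phi$ be one of them and let $\Lambda=\ZZ\Phi$. A \emph{base} of $\Phi$ is a set which, after permuting the indices and, in types $B$ and $D$, changing the signs of some $e_i$, consists of $e_1-e_2,\dots,e_{r-1}-e_r$ together with
\begin{itemize}
\item nothing else in type $A$;
\item $e_r$ in type $B$;
\item $2e_r$ in type $D$ if $r\in I_1$, and $e_{r-1}+e_r$ in type $D$ if $r\in I_0$.
\end{itemize}
The Nichols algebra is of \emph{super type} $A$, $B$ or $D$ if $\Pi$ is a base of the corresponding $\Phi$ and
\[
Q\Big(\sum a_ie_i\Big)=\prod t_i^{a_i^2},\qquad\text{so that}\qquad\Big\langle\sum a_ie_i,\sum b_ie_i\Big\rangle=\prod t_i^{2a_ib_i}.
\]
Type $D$ includes the series $C(n)$, for which $|I_0|=1$. We call \emph{isotropic} the elements $\pm e_a\pm e_b$ of $\Phi$ with $a\in I_0$ and $b\in I_1$. They satisfy $Q=-1$. The next lemma is well known in characteristic zero, and we check that it does not depend on $p$.

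\begin{lemma}\label{lem_roots}
The simple systems are the bases of $\Phi$. Thus $\Delta=\Phi$ and the Nichols algebra is finite dimensional. Every root which is not isotropic is a Cartan root.
\end{lemma}

\begin{proof}
The bases correspond to the chambers of the arrangement defined by $\Phi$. Crossing the wall of an element $\alpha$ of a base replaces $\alpha$ by $-\alpha$ and each other element $\beta$ by $\beta+m\alpha$, where $m$ is maximal with $\beta+m\alpha\in\Phi$. We must see that $m$ is the integer defined in (F2). If $\alpha$ and $\beta$ have no index in common, then $\langle\alpha,\beta\rangle=1$ and $m=0$. Up to signs, the other cases are as follows.
\begin{itemize}
\item $\alpha=e_i-e_j$, and $\beta=e_j\pm e_k$ with $k\neq i$ or $\beta=e_j$. Then $\langle\alpha,\beta\rangle=t_j^{-2}\neq1$, $Q(\alpha)$ is $t_j^2$ or $-1$, and $m=1$.
\item $\alpha=e_i-e_j$ and $\beta=2e_j$. Then $\langle\alpha,\beta\rangle=t_j^{-4}\neq1$. If $i\in I_1$, then $Q(\alpha)=t_j^2$ and $m=2$. If $i\in I_0$, then $Q(\alpha)=-1$ and $m=1$.
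\item $\alpha=e_i-e_j$ and $\beta=e_i+e_j$, in type $D$ with $j\in I_0$. If $i\in I_0$, then $\langle\alpha,\beta\rangle=1$ and $m=0$. If $i\in I_1$, then $\langle\alpha,\beta\rangle=q^{-2}\neq1$, $Q(\alpha)=-1$ and $m=1$.
\item $\alpha=e_j$ and $\beta=e_i-e_j$. Then $\langle\alpha,\beta\rangle=Q(\alpha)^{-2}\neq1$ and $m=2$.
\item $\alpha=2e_j$ and $\beta=e_i-e_j$. Then $\langle\alpha,\beta\rangle=Q(\alpha)^{-1}\neq1$ and $m=1$.
\end{itemize}
In each case $m$ agrees with (F2). A root $\beta$ which is not isotropic is of the form $\pm e_i\pm e_j$ with $t_i=t_j$, or $\pm e_i$, or $\pm2e_i$. Accordingly, $Q(\beta)$ equals $t_i^2$, $t_i$ or $t_i^4$. This is a root of unity different from $1$, and all the values $\langle\beta,\gamma\rangle$ are powers of it.
\end{proof}

In type $B$ we assume from now on that $p\neq2$. We may then suppose that $t$ has order $2\ell$. Indeed, if it does not, then $\ell$ is odd and $t$ has order $\ell$. In that case $-t^{-1}$ has order $2\ell$, and replacing $(t,I_0,I_1)$ by $(-t^{-1},I_1,I_0)$ changes neither $\Phi_B$ nor $Q$.

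For $\nu=\sum a_ie_i$, write $\tau(\nu)=\sum_{i\in I_0}a_i$, and consider the subgroup
\[
\Lambda'=\{\nu\in\ell\ZZ^r:\tau(\nu)\in2\ell\ZZ\}.
\]

\begin{lemma}\label{lem_lattice}
If the root $\beta$ is not isotropic, then $N_\beta\beta\in\Lambda'$.
\end{lemma}

\begin{proof}
The integer $N_\beta$ is the order of $Q(\beta)$. We go through the three kinds of roots.
\begin{itemize}
\item If $\beta=\pm e_i\pm e_j$, then $N_\beta=\ell$ and $\tau(\beta)\in\{0,\pm2\}$.
\item If $\beta=\pm e_i$, then $\ell$ divides $N_\beta$ since $t_i^2$ has order $\ell$. Moreover, $N_\beta=2\ell$ if $i\in I_0$, and $\tau(\beta)=0$ otherwise.
\item If $\beta=\pm2e_i$, then $Q(\beta)=q^{-2}$, so $\ell$ divides $2N_\beta$. Moreover, $\tau(\beta)=0$ because $i\in I_1$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop_hypotheses}
Every isotropic root $\delta$ satisfies (H1), (H2) and (H3), with $\ell$ the order of $q$.
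\end{proposition}

\begin{proof}
Write $\delta=\pm e_a\pm e_b$ with $a\in I_0$ and $b\in I_1$. We will use twice the following fact: for $i\in I_0$, the coefficient of $e_i$ in any root is $0$ or $\pm1$.

For (H1), in types $B$ and $D$ we order the indices starting with $a,b$ and choose the signs so that $\delta$ is the first element of the base. In type $A$ we put $a,b$ at the beginning if $\delta=e_a-e_b$, and $b,a$ at the end if $\delta=e_b-e_a$. In all cases $\delta$ is the only element of the base which involves $e_a$; this is also true in type $D$ with $r=2$, because $b\in I_1$. Thus $\lambda$ is the coefficient of $e_a$ up to sign, and (H1) follows.

All the values of $\langle-,-\rangle$ are powers of $q$, so (H2) holds.

For (H3), consider a monomial of weight $\ell\delta$ and length $n$. For each root $\beta$ which is not isotropic, put $k_\beta=\lfloor n_\beta/2\rfloor$, and let $k=\sum k_\beta$. Then
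\[
\nu=\ell\delta-\sum k_\beta N_\beta\beta
\]
is a sum of $n-2k$ roots. By Lemma \ref{lem_lattice}, we have $\nu\in\ell\ZZ^r$ and $\tau(\nu)\equiv\ell$ modulo $2\ell$. Hence, for some $i\in I_0$, the coefficient of $e_i$ in $\nu$ is a nonzero multiple of $\ell$. At least $\ell$ roots are needed to produce this coefficient, so $n\geq\ell+2k$. If $n\leq\ell+1$, then $k=0$, which means that $n_\beta\leq1$ for every root that is not isotropic. As isotropic roots have $N_\beta=2$, we conclude that $f_\beta(n_\beta)=n_\beta$ for all $\beta$.
\end{proof}

By Lemma \ref{lem_roots} and Propositions \ref{prop_cartan}, \ref{prop_isotropic} and \ref{prop_hypotheses}, all the roots are detected. Proposition \ref{prop_criterion} then gives Theorem \ref{thm_super}.

\begin{theorem}\label{theorem_super}
If the Nichols algebra is of super type $A$ or $D$, or of super type $B$ with $p\neq2$, then its double has finitely generated cohomology.\qed
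\end{theorem}

\begin{remark}\label{rem_sharp}
Suppose that $r\geq3$ and that there is an isotropic root $\delta$. Then $\Hy^\bullet(D,\field)$ is not a finitely generated module over the subalgebra generated by the classes of degree smaller than $\ell$. To see this, restrict to $\field[x_\delta]/(x_\delta^2)$, whose Yoneda algebra is a polynomial ring on $\zeta_\delta^{(1)}$. The cocycle $z_\delta$ of Proposition \ref{prop_criterion} restricts to a nonzero class, because of its leading term, so the image is infinite dimensional. On the other hand, the image consists of $G$-invariants, so it can be nonzero in degree $n$ only if $n\delta\in\Rad$. Since $\langle\delta,\beta\rangle=q^{\pm1}$ for some root $\beta$, this forces $\ell$ to divide $n$.
\end{remark}

\section{The Yoneda algebras of $B$ and $B\#\field\Gamma$}\label{sec_boson}

Let $B$ be as in Theorem \ref{theorem_cartan} or Theorem \ref{theorem_super}. Let $\Gamma$ be a finite abelian group with elements $g_i$ and characters $\chi_i$ such that $\chi_j(g_i)=q_{ij}$. These data make $B$ a Hopf algebra in the category of Yetter--Drinfeld modules over $\field\Gamma$, and we may form the bosonization $B\#\field\Gamma$. If $p$ does not divide $|\Gamma|$, then its Drinfeld double is the algebra $D$ of Section \ref{sec_filtration} for $G=\Gamma\times\widehat\Gamma$, see \cite{H3,AAPW}. We descend from $D$ by the adjunction argument of \cite{NP}.

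\begin{theorem}
\begin{enumerate}[(i)]
\item The algebras $B$ and $B\#\field\Gamma$ have finitely generated cohomology.
\item Let $\mathcal C$ be a finite tensor category whose Drinfeld center is tensor equivalent to the category of finite dimensional $D$-modules. Then $\Ext_{\mathcal C}^\bullet(\mathbf 1,\mathbf 1)$ is a finitely generated algebra, and $\Ext_{\mathcal C}^\bullet(\mathbf 1,X)$ is a finitely generated module over it for every object $X$.
\item If $p$ does not divide $|\Gamma|$, then the dual of $B\#\field\Gamma$ and all the cocycle deformations of $B\#\field\Gamma$ have finitely generated cohomology.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $A$ be a subalgebra of $D$ over which $D$ is free. For each finite dimensional $A$-module $M$ there is an isomorphism of $\Hy^\bullet(D,\field)$-modules
\[
\Hy^\bullet(A,M)\cong\Hy^\bullet(D,\Hom_A(D,M)),
\]
where the action on the left hand side is through restriction. So $\Hy^\bullet(A,M)$ is finitely generated over the image of $\Hy^\bullet(D,\field)$ in $\Hy^\bullet(A,\field)$, and $A$ has finitely generated cohomology. By the triangular decomposition, this applies to $B$, and to $B\#\field\Gamma$ when $p$ does not divide $|\Gamma|$.

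In general, write $\Gamma=\Gamma'\times\Gamma_p$, where $\Gamma_p$ is the Sylow $p$-subgroup. The characters $\chi_i$ are trivial on $\Gamma_p$, so $B\#\field\Gamma\cong(B\#\field\Gamma')\ox\field\Gamma_p$ as augmented algebras. Every simple module is the tensor product of a simple $B\#\field\Gamma'$-module and the trivial $\Gamma_p$-module. Since $\Hy^\bullet(\Gamma_p,\field)$ is finitely generated, the K\"unneth formula gives the assertion for simple modules. The Yoneda algebra of $B\#\field\Gamma$ is then finitely generated and graded commutative, hence noetherian, and induction on the length gives the assertion for all finite dimensional modules.

(ii) The forgetful functor from the center to $\mathcal C$ is exact and has an exact right adjoint $I$, see \cite{EO,NP}. Hence $\Ext^\bullet_{\mathcal C}(\mathbf 1,X)\cong\Hy^\bullet(D,I(X))$ as $\Hy^\bullet(D,\field)$-modules, and we conclude as in (i).

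(iii) Passing to the dual or to a cocycle deformation does not change the Drinfeld center of the category of modules, so (ii) applies.
\end{proof}

\end{document}
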